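\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Law}{\mathcal L}
\newcommand{\FN}{\mathbb F^{\mathscr N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde\mu}

\begin{document}

\title[Backward propagation of chaos via a single contraction]{Backward propagation of chaos for general mean-field BSDE\MakeLowercase{s} via a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
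We give a short proof of the theorem of Papapantoleon, Saplaouras and Theodorakopoulos on existence, uniqueness and propagation of chaos for mean-field backward stochastic differential equations (BSDEs) driven by square-integrable martingales with independent increments. We take the drift as the unknown. One integration by parts, Pythagoras' theorem and Doob's inequality show that the resulting fixed-point map is a contraction. With a suitable norm on the particles, propagation of chaos is then the error bound in Banach's theorem. All four versions of the theorem are obtained at once, under a weaker smallness condition and with an explicit error estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Propagation of chaos, a notion due to Kac \cite{Kac}, is the asymptotic independence of particles that interact through their empirical measure; see Sznitman \cite{Sz}. In its backward form, the particles solve BSDEs and independence is prescribed at the terminal time. We consider the mean-field system
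\begin{equation}\label{MF}\tag{MF}
Y^i_t=\xi^i+\int_t^T f^i\big(s,V^i_s,L^N(V_s)\big)\,\ud C_s-(\eta^i_T-\eta^i_t),\qquad i=1,\dots,N,
\end{equation}
and the McKean--Vlasov equation
\begin{equation}\label{MV}\tag{MV}
Y_t=\xi+\int_t^T f\big(s,V_s,\Law(V_s)\big)\,\ud C_s-(\eta_T-\eta_t).
\end{equation}
Here $\eta=Z\cdot X^\circ+U\star\tmu+M$ is a martingale, decomposed along a driver $\X=(X^\circ,X^\natural)$, and each particle has its own driver. The state $V_s$ consists of $Y_s$, or of the path of $Y$ up to time $s$, together with linear functions of $Z_s$ and $U_s$. The clock $C$ may jump, so that discrete time is included.

For Brownian drivers, limit theorems of this kind go back to Buckdahn, Djehiche, Li and Peng \cite{BDLP} and to Lauri\`ere and Tangpi \cite{LT}. Sharp rates in a Markovian setting were recently obtained by Gao, Hu and Wen \cite{GHW}. Reflected equations with jumps are treated by Djehiche, Dumitrescu and Zeng \cite{DDZ}. The general result is due to Papapantoleon, Saplaouras and Theodorakopoulos \cite[Theorems 5.4--5.7]{PST}: for drivers with independent increments, both equations are well posed, and any fixed number of particles converges to independent solutions of \eqref{MV}. The particles may have different generators and terminal values. This theorem is the starting point of \cite{PST2}, and we know of no other proof of it.

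The proof in \cite{PST} develops \textit{a priori} estimates with two exponential weights and optimizes over them. It establishes separate fixed-point theorems for the various forms of interaction, on spaces of quadruples $(Y,Z,U,M)$. It then estimates the error twice, first on average and then particle by particle. We keep the comparison with independent copies, and replace the rest by three observations.
\begin{enumerate}[label=(\roman*)]
\item One pathwise inequality of Hardy type, with a single weight, gives all the \textit{a priori} estimates. Pythagoras' theorem turns it into a simultaneous bound for $Y$ and $\eta$.
\item With the drift as the unknown and a time-dependent metric on the states, all forms of interaction lead to the same contraction on an $L^2$ space.
\item The map remains a contraction for the norm that takes the largest of the first $k$ particles and the quadratic mean of all of them. Independent solutions of \eqref{MV} form an approximate fixed point, so they are close to the true one.
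\end{enumerate}
A single lemma, which moves one solution from the canonical space to each particle, settles all questions about laws and filtrations.

The tools have precedents. Solving for the finite-variation part of a BSDE is the idea of Liang, Lyons and Qian \cite{LLQ}; Cheridito and Nam \cite{CN} develop a related fixed-point approach that covers McKean--Vlasov equations. Estimates by conditioning instead of It\^o's formula go back to El Karoui and Huang \cite{EH}, and stochastic exponential weights appear in \cite{CE,Ba,PR,PST}. Integration by parts is the classical proof of Hardy's inequality. The coupling is that of \cite{Sz}, and the view of a mean-field limit as the stability of a fixed point is due to Tanaka \cite{Ta}; see also \cite{CDFM}. Our contribution is the combination (i)--(iii) and the short proof that it gives. No result of \cite{PST} is used. The further well-posedness theorems of \cite[Section 4]{PST} for random clocks are not needed for propagation of chaos, and we do not reprove them.

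Section \ref{sec:prelim} fixes the framework and Section \ref{sec:apriori} contains the \textit{a priori} estimates. Section \ref{sec:wp} gives the contraction. In Section \ref{sec:poc} we prove propagation of chaos and recover the theorems of \cite{PST}. The lemma on filtrations is proved in the appendix.

\subsection{Notation}
The horizon $T\in(0,\infty]$ is deterministic, and $\int_t^T$ means $\int_{(t,T]}$. If $T=\infty$, time runs over $[0,\infty)$, values at $T$ are limits, and $0\cdot\infty=0$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\Law$ for the law, and $L^N(v):=\frac1N\sum_{j=1}^N\delta_{v^j}$. Filtrations satisfy the usual conditions, martingales are c\`adl\`ag, and square-integrable means bounded in $L^2$. The matrix of predictable brackets is $\langle L,L'\rangle$, and $\langle L\rangle:=\operatorname{Tr}\langle L,L\rangle$. Stochastic integrals are those of \cite{JS}.

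\section{Preliminaries}\label{sec:prelim}

\subsection{Orthogonal decompositions}
Fix a filtration $\mathbb G=(\mathcal G_t)$. Let $\X=(X^\circ,X^\natural)$ be a pair of square-integrable martingales in $\R^p\times\R^n$, with $X^\natural$ purely discontinuous. Let $\mu$ be the jump measure of $X^\natural$, $\nu$ its compensator, and $\tmu:=\mu-\nu$. For a square-integrable martingale $L$, we write $L\perp\mu$ if
\[
\textstyle\sum_{s\le\cdot}\Delta L_s\mathbf 1_B(\Delta X^\natural_s)\ \text{ is a martingale for every Borel set $B$ bounded away from $0$.}
\]
These sums have integrable variation by the Cauchy--Schwarz inequality. By a monotone class argument, $L\perp\mu$ is the condition written $M_\mu[\Delta L|\widetilde{\mathcal P}]=0$ in \cite{JS,PST}.

We call $\X$ a \emph{driver} if $X^\circ\perp\mu$ and if $\langle X^\circ,X^\circ\rangle$ and $\nu$ are deterministic. The latter requirement is automatic when $\X$ has independent increments \cite[Theorem II.4.15]{JS}. Put
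\[
C:=\langle X^\circ\rangle+|x|^2*\nu,\qquad c:=\big(\ud\langle X^\circ,X^\circ\rangle/\ud C\big)^{1/2}.
\]
The equations are formulated through the following Kunita--Watanabe decomposition \cite[Section 2.2.1, Propositions 2.5 and 2.6]{PPS}. Every square-integrable $\R^d$-valued martingale $\eta$ with $\eta_0=0$ is uniquely a sum
\begin{equation}\label{dec}
\eta=Z\cdot X^\circ+U\star\tmu+M,\qquad \langle M,X^\circ\rangle=0,\quad M\perp\mu,
\end{equation}
of three square-integrable martingales, and their mutual brackets vanish. Integrands with the same integral are identified.

\subsection{The $\Gamma$ function}
Fix a real Borel function $\Theta(t,x)$ with $|\Theta(t,x)|\le|x|$ for $x\ne0$, and let
\[
\Gamma(U):=\ud\langle U\star\tmu,\Theta\star\tmu\rangle/\ud C.
\]
The explicit formula in \cite{PST} is this density, written out by means of \cite[Theorem II.1.33]{JS}. By the same theorem, $\ud\langle\Theta\star\tmu\rangle\le\ud(\Theta^2*\nu)\le\ud C$. The Kunita--Watanabe inequality therefore shows that $\Gamma(U)$ exists and that $|\Gamma(U)|^2\ud C\le\ud\langle U\star\tmu\rangle$. Since $|Zc|^2\ud C=\ud\langle Z\cdot X^\circ\rangle$, orthogonality in \eqref{dec} gives
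\begin{equation}\label{KW}
\big(|Z_tc_t|^2+|\Gamma(U)_t|^2\big)\,\ud C_t\le\ud\langle\eta\rangle_t.
\end{equation}

\subsection{Norms and spaces}
Fix $\beta\ge1$, $\Phi\ge0$ and a Borel function $\alpha>0$ of time such that $A:=\int_0^\cdot\alpha^2\ud C$ is finite at finite times and $\Delta A\le\Phi$. Let $w$ be the stochastic exponential of $\beta A$, which is the deterministic non-decreasing function with
\[
w_{0-}=w_0=1,\qquad \ud w_t=\beta w_{t-}\,\ud A_t.
\]
Put $\eps:=2/\beta+\Phi$. For $\R^d$-valued random variables $\xi$ and processes $\phi$, define
\[
\|\xi\|^2:=\E\big[w_T|\xi|^2\big],\qquad
\|\phi\|^2:=\eps\,\E\int_0^Tw_{t-}\frac{|\phi_t|^2}{\alpha_t^2}\,\ud C_t.
\]
Let $\mathbb L$ and $\mathbb H$ be the Hilbert spaces of $\mathcal G_T$-measurable $\xi$ and of progressive $\phi$ with finite norm. Solutions are quadruples $S=(Y,Z,U,M)$ on $[0,T]$, where $Y$ is adapted and c\`adl\`ag and $Z,U,M$ are the components \eqref{dec} of a martingale $\eta$. Their norm is
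\[
\|S\|^2:=\E\Big[\sup_{t\le T}w_{t-}|Y_t|^2+\int_0^Tw_{t-}|Y_t|^2\,\ud A_t+\int_0^Tw_{t-}\,\ud\langle\eta\rangle_t\Big].
\]

We treat two cases together.
\begin{itemize}
\item In the \emph{instantaneous case}, $\mathbb X:=\R^d$ with the Euclidean metric $\rho_{\mathbb X}$, $y_t:=Y_t$, and $\Lambda:=0$.
\item In the \emph{path case}, $\mathbb X$ is the Skorokhod space with its $J_1$ metric $\rho_{\mathbb X}$, $y_t:=Y_{\cdot\wedge t}$, and $\Lambda:=w_T$ is assumed finite. This space is Polish, the coordinates generate its Borel sets, and $\rho_{\mathbb X}$ is at most the uniform distance \cite[Section VI.1]{JS}.
\end{itemize}
The \emph{state} of $S$ is the optional process $V_t:=(y_t,Z_tc_t,\Gamma(U)_t)$, with values in $\mathbb V:=\mathbb X\times\R^{d\times p}\times\R^d$. At time $t$ we equip $\mathbb V$ with the metric
\[
\rho_t\big((y,z,u),(y',z',u')\big)^2:=\alpha_t^2\rho_{\mathbb X}(y,y')^2+|z-z'|^2+|u-u'|^2,
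\]
and we put $D(V,V')^2:=\E\int_0^Tw_{t-}\rho_t(V_t,V_t')^2\,\ud C_t$. By \eqref{KW} and $\int_0^Tw_-\ud A\le w_T/\beta$, the states of $S$ and $S'$ satisfy
\begin{equation}\label{state}
D(V,V')^2\le\E\int_0^Tw_-\,\ud\langle\eta-\eta'\rangle+
\begin{cases}
\E\int_0^Tw_-|Y-Y'|^2\,\ud A&\text{(instantaneous case)},\\[2pt]
\frac\Lambda\beta\,\E\sup_{t\le T}|Y_t-Y'_t|^2&\text{(path case)}.
\end{cases}
\end{equation}
In particular, $D(V,0)<\infty$ whenever $\|S\|<\infty$.

\subsection{Wasserstein distance}
Let $W_t$ be the Wasserstein distance of order two for $\rho_t$, on the set $\mathscr P_2(\mathbb V)$ of laws with finite second moment. For points $v^j,v'^j$ and random variables $\zeta,\zeta'$ in $\mathbb V$, the obvious couplings give
\begin{equation}\label{coupling}
W_t\big(L^N(v),L^N(v')\big)^2\le\frac1N\sum_{j=1}^N\rho_t(v^j,v'^j)^2,\qquad
W_t\big(\Law(\zeta),\Law(\zeta')\big)^2\le\E\rho_t(\zeta,\zeta')^2.
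\end{equation}
We need a standard form of Varadarajan's law of large numbers \cite{Va}, and include the usual proof by quantization.

\begin{lemma}\label{lem:lln}
Fix $t$, and let $\zeta^1,\zeta^2,\dots$ be i.i.d.\ with law $m\in\mathscr P_2(\mathbb V)$. Then $\E W_t(L^N(\zeta),m)^2$ is at most $4\E\rho_t(\zeta^1,0)^2$ and tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $v_1=0,v_2,\dots$ be dense in $\mathbb V$. Let $q_l(v)$ be the first point of $\{v_1,\dots,v_l\}$ nearest to $v$, and let $d_l$ be the diameter of this set. By dominated convergence, $\sigma_l^2:=\E\rho_t(\zeta^1,q_l(\zeta^1))^2\to0$. By \eqref{coupling}, applying $q_l$ moves each of the two measures by at most $\sigma_l$ in quadratic mean. The masses of the two image measures at each $v_j$ differ by at most $N^{-1/2}$ in mean. Hence
\[
\big(\E W_t(L^N(\zeta),m)^2\big)^{1/2}\le2\sigma_l+d_l\,l^{1/2}N^{-1/4}.
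\]
Take $l=1$ for the bound. For the limit, let $N\to\infty$ and then $l\to\infty$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

\begin{lemma}\label{lem:apriori}
For $\xi\in\mathbb L$ and $\phi\in\mathbb H$, the equation
\begin{equation}\label{linear}
Y_t=\xi+\int_t^T\phi_s\,\ud C_s-(\eta_T-\eta_t)
\end{equation}
has a unique solution $S(\xi,\phi)$, which is linear in $(\xi,\phi)$. With $R^2:=\|\xi\|^2+\|\phi\|^2$,
\begin{equation}\label{apriori}
\E\sup_{t\le T}w_t|Y_t|^2\le4R^2,\qquad
\E\Big[\int_0^Tw_-|Y|^2\,\ud A+\int_0^Tw_-\,\ud\langle\eta\rangle\Big]\le2R^2.
\end{equation}
Consequently $\|S(\xi,\phi)\|^2\le6R^2$, and the states $V,V'$ of $S(\xi,\phi)$ and $S(\xi',\phi')$ satisfy
\begin{equation}\label{Dbound}
D(V,V')^2\le(2+4\Lambda/\beta)\big(\|\xi-\xi'\|^2+\|\phi-\phi'\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $h:=|\phi|$ and
\[
H_t:=|\xi|+\int_t^Th\,\ud C,\qquad Q:=w_T|\xi|^2+\eps\int_0^Tw_-h^2\alpha^{-2}\,\ud C,
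\]
so that $\E Q=R^2$. We claim that, pathwise,
\begin{equation}\label{hardy}
w_tH_t^2+\frac12\int_t^TH_s^2\,\ud w_s\le Q\qquad\text{for all }t.
\end{equation}
By monotone convergence we may assume $T<\infty$, and then $H_0\le|\xi|+(A_TQ/\eps)^{1/2}<\infty$ almost surely. Since $-\ud H^2=(2H+h\Delta C)h\,\ud C$, integration by parts gives
\[
w_tH_t^2+\int_t^TH^2\,\ud w=w_T|\xi|^2+\int_t^Tw_-\big(2Hh+h^2\Delta C\big)\,\ud C.
\]
Now $2Hh\le\frac\beta2\alpha^2H^2+\frac2\beta h^2\alpha^{-2}$ and $h^2\Delta C\le\Phi h^2\alpha^{-2}$. As $\beta\alpha^2w_-\ud C=\ud w$, the right-hand side is at most $Q+\frac12\int_t^TH^2\ud w$. This proves \eqref{hardy}.

Thus $G_t:=\xi+\int_t^T\phi\,\ud C$ is well defined, and $|G_t|\le H_t\le(Q/w_t)^{1/2}$. Conditioning \eqref{linear} on $\mathcal G_t$ forces
\[
Y_t=\E[G_t|\mathcal G_t],\qquad\eta_t=\E[G_0|\mathcal G_t]-\E[G_0|\mathcal G_0],
\]
and these processes do solve \eqref{linear}. Moreover $\sqrt{w_t}\,|Y_t|\le\E[\sqrt Q|\mathcal G_t]$, so Doob's inequality gives the first bound in \eqref{apriori}.

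The sum $G_t=Y_t+(\eta_T-\eta_t)$ is orthogonal in $L^2$. Hence
\[
\E|Y_t|^2+\E\big[\langle\eta\rangle_T-\langle\eta\rangle_t\big]=\E|G_t|^2\le\E H_t^2.
\]
Integrate in $t$ against the measure $\delta_0+\ud w$, which gives mass $w_{s-}$ to $[0,s)$. By Tonelli's theorem and \eqref{hardy} at $t=0$,
\[
\E\Big[\int_0^T|Y|^2\,\ud w+\int_0^Tw_-\,\ud\langle\eta\rangle\Big]\le\E\Big[H_0^2+\int_0^TH^2\,\ud w\Big]\le2\,\E Q.
\]
This gives the second bound, because $\ud w\ge w_-\ud A$. Finally, \eqref{Dbound} follows from \eqref{state} and from \eqref{apriori} applied to $(\xi-\xi',\phi-\phi')$.
\end{proof}

\section{Well-posedness of mean-field and McKean--Vlasov BSDEs}\label{sec:wp}

\subsection{Framework}
A \emph{generator} is a map $f:\Omega\times[0,T]\times\mathbb V\times\mathscr P_2(\mathbb V)\to\R^d$ which is progressive in $(\omega,t)$, has $f(\cdot,0,\delta_0)\in\mathbb H$, and satisfies
\begin{equation}\label{lip}
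|f(t,v,m)-f(t,v',m')|^2\le\alpha_t^2\big(\rho_t(v,v')^2+W_t(m,m')^2\big).
\end{equation}
Since $f$ is continuous in $(v,m)$, the drifts in \eqref{MF} and \eqref{MV} are progressive. If $D(V,0)<\infty$, then for $\ud C$-almost every $t$ the law $\Law(V_t)$ lies in $\mathscr P_2(\mathbb V)$ and does not depend on the version of $V$. We make two assumptions.
\begin{enumerate}[label=\textbf{(W\arabic*)},leftmargin=*]
\item\label{W1} $\X^1,\dots,\X^N$ are $\mathbb G$-drivers with the same clock $C$, the maps $f^1,\dots,f^N$ are generators, and $\xi=(\xi^1,\dots,\xi^N)\in\mathbb L^N$.
\item\label{W2} $\kappa:=2\sqrt{\eps(1+2\Lambda/\beta)}<1$.
\end{enumerate}
For the $i$-th particle, the decomposition and the state refer to $\X^i$. Fix $k\le N$. For an $N$-tuple $a$ of elements of normed spaces, define the norm
\[
[a]:=\max\Big\{\|a^1\|,\dots,\|a^k\|,\Big(\frac1N\sum_{j=1}^N\|a^j\|^2\Big)^{1/2}\Big\}.
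\]

\subsection{Statement of the well-posedness theorem}

\begin{theorem}\label{thm:wp}
Assume \ref{W1} and \ref{W2}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system \eqref{MF} has a unique solution $S=(S^1,\dots,S^N)$ of finite norm.
\item For each $i$, equation \eqref{MV} with data $(\X^i,\xi^i,f^i)$ has a unique solution of finite norm, and its drift belongs to $\mathbb H$.
\item Let $(\xi',\phi')\in\mathbb L^N\times\mathbb H^N$. Let $S'^i:=S(\xi'^i,\phi'^i)$ have state $V'^i$, and define the residual $r^i:=f^i(\cdot,V'^i,L^N(V'))-\phi'^i$. Then
\[
[S-S']\le\frac{\sqrt6}{1-\kappa}\big([\xi-\xi']+[r]\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the well-posedness theorem}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
By \eqref{lip} and \eqref{coupling}, any two $N$-tuples of states satisfy
\begin{equation}\label{fbound}
\big\|f^i(\cdot,V^i,L^N(V))-f^i(\cdot,V'^i,L^N(V'))\big\|^2\le\eps\Big(D(V^i,V'^i)^2+\frac1N\sum_{j=1}^ND(V^j,V'^j)^2\Big).
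\end{equation}
Taking $V'=0$ shows that quadruples of finite norm produce drifts in $\mathbb H$. We may therefore define $\Psi:\mathbb L^N\times\mathbb H^N\to\mathbb H^N$ by
\[
\Psi(\xi,\phi)^i:=f^i(\cdot,V^i,L^N(V)),\qquad\text{where $V^j$ is the state of $S(\xi^j,\phi^j)$.}
\]
By Lemma \ref{lem:apriori}, the solutions of \eqref{MF} of finite norm correspond, through their drifts, exactly to the fixed points of $\Psi(\xi,\cdot)$. Insert \eqref{Dbound} into \eqref{fbound}, once for each $i\le k$ and once after averaging over $i\le N$. Since $2\eps(2+4\Lambda/\beta)=\kappa^2$, we obtain
\begin{equation}\label{contraction}
[\Psi(\xi,\phi)-\Psi(\xi',\phi')]\le\kappa\big([\xi-\xi']+[\phi-\phi']\big).
\end{equation}
Banach's fixed point theorem gives (i). For (ii), repeat this argument for one particle with $\Law(V)$ in place of $L^N(V)$. The second inequality in \eqref{coupling} gives \eqref{fbound} with right-hand side $2\eps D(V,V')^2$, so the contraction constant is again $\kappa$.

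For (iii), let $\phi=\Psi(\xi,\phi)$ be the fixed point, and put $e:=[\xi-\xi']+[\phi-\phi']$. Since $\phi'=\Psi(\xi',\phi')-r$, inequality \eqref{contraction} gives $e\le[\xi-\xi']+\kappa e+[r]$. By Lemma \ref{lem:apriori}, $[S-S']\le\sqrt6\,e$, and the claim follows.
\end{proof}

\section{Backward propagation of chaos}\label{sec:poc}

\subsection{Setting}
We work on a complete probability space, under \ref{W2} and the following assumptions.
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item\label{P1} The pairs $(\X^i,\xi^i)$, $i\ge1$, are i.i.d. The process $\X^i$ has independent increments and is a driver for the usual augmentation $\mathbb F^i$ of its natural filtration, and $\xi^i\in\mathbb L$ for $\mathbb F^i$.
\item\label{P2} The generator $f$ is deterministic. For $i\le N$, the map $f^{i,N}$ is a generator and $\xi^{i,N}\in\mathbb L$, both for the usual augmentation $\FN$ of $\mathbb F^1\vee\dots\vee\mathbb F^N$.
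\item\label{P3} There are measurable processes $\gamma^{i,N}$ with $\sup_{v,m}|f^{i,N}-f|\le\gamma^{i,N}$, $\mathbb P\otimes\ud C$-a.e., such that the numbers $e_{i,N}:=\|\xi^{i,N}-\xi^i\|^2+\|\gamma^{i,N}\|^2$ are finite and, as $N\to\infty$,
\[
e_{i,N}\to0\ \text{ for every }i,\qquad\frac1N\sum_{i=1}^Ne_{i,N}\to0.
\]
\end{enumerate}

\begin{remark}\label{rem:iid}
In \cite{PST}, the drivers and the terminal values are each called i.i.d. The proof there, like the construction in \cite[Appendix A.1]{PST}, takes the pairs to be copies of one another, as in \ref{P1}. This reading is necessary. Let $T=1$, let the $X^{i,\circ}$ be independent Brownian motions $B^i$ stopped at time $1$, and let $X^{i,\natural}=0$. Take $\xi^{i,N}=\xi^i=(-1)^iB^i_1$, and let every generator be the mean of $z$ under $m$. Then \eqref{MV} gives $Y^i_t=(-1)^i(B^i_t+1-t)$, whereas \eqref{MF} gives $Y^i_t=(-1)^iB^i_t$ for every even $N$.
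\end{remark}

\subsection{Statements of the propagation of chaos theorems}

\begin{theorem}[Propagation of chaos]\label{thm:main}
Assume \ref{W2} and \ref{P1}--\ref{P3}, in either the instantaneous or the path case, and fix $k\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $N$, the system \eqref{MF} with data $(\X^i,\xi^{i,N},f^{i,N})_{i\le N}$ has a unique $\FN$-solution $(\overline S^{i,N})_{i\le N}$ of finite norm.
\item For every $i$, equation \eqref{MV} with data $(\X^i,\xi^i,f)$ has a unique $\mathbb F^i$-solution $\widetilde S^i$ of finite norm. It is also the $\FN$-solution for $N\ge i$, and the states $\widetilde V^i$ are i.i.d.
\item For $N\ge k$, with norms taken in $\FN$,
\begin{equation}\label{error}
\big[(\overline S^{i,N}-\widetilde S^i)_{i}\big]\le\frac{\sqrt6}{1-\kappa}\Big(\big[(\xi^{i,N}-\xi^i)_i\big]+\big[(\gamma^{i,N})_i\big]+\omega_N\Big),
\end{equation}
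where
\[
\omega_N^2:=\eps\int_0^Tw_{t-}\,\E W_t\big(L^N(\widetilde V_t),\Law(\widetilde V^1_t)\big)^2\,\ud C_t.
\]
The right-hand side of \eqref{error} tends to $0$. In particular,
\[
\lim_{N\to\infty}\sum_{i=1}^k\|\overline S^{i,N}-\widetilde S^i\|^2=0.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:PST}
Theorems 5.4--5.7 of \cite{PST} hold. Their hypotheses imply those of Theorem \ref{thm:main}, with $\kappa^2<1/5$.
\end{corollary}

\subsection{Proofs of the propagation of chaos theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:transfer}, the $\X^i$, $i\le N$, are $\FN$-drivers with a common clock. Theorem \ref{thm:wp} thus gives (i), as well as uniqueness in (ii). It also gives a solution $S^0$ of \eqref{MV} on the canonical space. By Lemma \ref{lem:transfer} again, $\widetilde S^i:=S^0\circ\X^i$ has the properties stated in (ii).

Now apply Theorem \ref{thm:wp}(iii) in $\FN$, with $S'^i:=\widetilde S^i$. The residual is
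\[
r^i=f^{i,N}\big(\cdot,\widetilde V^i,L^N(\widetilde V)\big)-f\big(\cdot,\widetilde V^i,\Law(\widetilde V^1)\big).
\]
By \ref{P3} and \eqref{lip}, $\|r^i\|\le\|\gamma^{i,N}\|+\omega_N$, which proves \eqref{error}. The first two terms on the right of \eqref{error} tend to $0$ by \ref{P3}. By Lemma \ref{lem:lln}, the expectation in $\omega_N^2$ tends to $0$ for $\ud C$-almost every $t$ and is at most $4\E\rho_t(\widetilde V^1_t,0)^2$. This bound has integral $4D(\widetilde V^1,0)^2<\infty$ against $w_-\ud C$. Hence $\omega_N\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PST}]
We only have to compare notation; our $\beta$ is the $\hat\beta$ of \cite{PST}, and \ref{P1} is discussed in Remark \ref{rem:iid}.

\emph{Generators.} The generators in \cite{PST} satisfy
\[
|f(t,v,m)-f(t,v',m')|^2\le\alpha_t^4\rho_{\mathbb X}(y,y')^2+\alpha_t^2|z-z'|^2+\alpha_t^2|u-u'|^2+\vartheta^*_t\,\mathcal W^2.
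\]
Here $\mathcal W$ is an unweighted Wasserstein distance, and there are two options. Either $\mathcal W$ compares $m$ with $m'$, and $\vartheta^*\le\alpha^2$, $\alpha\ge1$. Or $\mathcal W$ compares their $\mathbb X$-marginals, and $\vartheta^*\le\alpha^4$. In the first case $\mathcal W\le W_t$, and in the second $\alpha_t\mathcal W\le W_t$, so \eqref{lip} holds in both. The four theorems combine these two options with the path and instantaneous cases.

It is also assumed that $f^{i,N}(\cdot,0,\delta_0)\in\mathbb H$ and $\sup_{v,m}|f^{i,N}-f|^2\le\alpha^4g^{i,N}$, where the finite numbers $\E\int_0^Tg^{i,N}\ud w$ tend to $0$ for each $i$ and on average over $i\le N$. Take $\gamma^{i,N}:=\alpha^2(g^{i,N})^{1/2}$, so that $\|\gamma^{i,N}\|^2=(\eps/\beta)\,\E\int_0^Tg^{i,N}\ud w$. Comparison with $f^{1,1}$ gives $f(\cdot,0,\delta_0)\in\mathbb H$.

\emph{Norms.} The terminal values in \cite{PST} converge as in \ref{P3}, with the weight $w_{T-}$. This is equivalent to our weight, since $w_{T-}\le w_T\le(1+\beta\Phi)w_{T-}$. In the instantaneous case, the norm of solutions in \cite{PST} is our $\|S\|$. In the path case it omits the middle term of $\|S\|^2$, which is at most $A_T<\infty$ times the first. The norms are therefore equivalent.

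\emph{Smallness.} The condition in \cite{PST} is $12M<1$ in the instantaneous case, and $\max\{12,6\Lambda'/\beta\}M<1$ with some $\Lambda'>w_T$ in the path case. In each case $M$ is defined as an infimum, over $0<a<b\le\beta$, of $9(1/b+\Phi)+8(1/a+\Phi)$ plus a positive term. Thus $M\ge17\eps/2$, so that $\eps<1/102$ and $\eps\Lambda/\beta<1/51$. It follows that $\beta>1$ and $\kappa^2=4\eps+8\eps\Lambda/\beta<10/51$.
\end{proof}

\subsection{Constants and rates of convergence}
In the instantaneous case, \ref{W2} reads $8/\beta+4\Phi<1$, whereas the condition of \cite{PST} requires $\Phi<1/716$ by the formula in \cite[Proposition 3.4]{PST}. We do not claim that our constant is optimal; see \cite{PR} for sharp conditions in the absence of interaction.

In the proof, $\omega_N$ serves only to bound the effect on $f$ of replacing $\Law(\widetilde V^1)$ by $L^N(\widetilde V)$. Under the hypotheses of \cite{PST} we have $\vartheta^*\le\alpha^4$, so $\omega_N^2$ may be replaced in \eqref{error} by $(\eps/\beta)\int_0^T\E\mathcal W_t^2\,\ud w_t$. Here $\mathcal W_t$ is the distance $\mathcal W$ above, evaluated at these two measures at time $t$. This is the quantity to which the bounds of Fournier and Guillin \cite{FG} are applied in \cite[Section 5.5]{PST}.

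\appendix
\section{Conservation of solutions}

The following lemma replaces the symmetry argument and the conservation of solutions in \cite[Appendix A]{PST}. Its mechanism is the classical immersion of filtrations \cite{BY}.

Assume \ref{P1}, and let $f$ be a deterministic generator. Equip the space of c\`adl\`ag paths in $\R^{p+n}$ with the law of $\X^1$, the coordinate process $\X^0$, and the usual augmentation $\mathbb F^0$ of its natural filtration. There is an $\mathcal F^0_T$-measurable $\xi^0$ with $\xi^1=\xi^0\circ\X^1$ almost surely. Since the pairs $(\X^i,\xi^i)$ have the same law, $\xi^i=\xi^0\circ\X^i$ almost surely for every $i$.

\begin{lemma}\label{lem:transfer}
Let $i\le N$, and let $\mathbb G$ be $\mathbb F^i$ or $\FN$. Then $\X^0$ is an $\mathbb F^0$-driver and $\X^i$ is a $\mathbb G$-driver, with the same bracket and compensator. If $S^0$ solves \eqref{MV} for $(\X^0,\xi^0,f)$ and has state $V^0$, then $S^0\circ\X^i$ solves \eqref{MV} in $\mathbb G$ for $(\X^i,\xi^i,f)$, has the same norm, and has state $V^0\circ\X^i$.
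\end{lemma}

\begin{proof}
Composition with $\X^i$ preserves laws, adaptedness and predictability. Moreover, for an $\mathbb F^0$-adapted c\`adl\`ag process $L$,
\begin{equation}\label{iff}
L\text{ is an $\mathbb F^0$-martingale}\iff L\circ\X^i\text{ is a $\mathbb G$-martingale}.
\end{equation}
The implication from right to left is immediate. Conversely, let $u<s<t$. By independence, $(L_t-L_s)\circ\X^i$ has integral zero over every event $\{\X^i\in B\}\cap B'$ with $B\in\mathcal F^0_s$ and $B'\in\sigma(\X^j:j\ne i)$. These events form a $\pi$-system whose completed $\sigma$-field contains $\mathcal G_u$. Letting $s\downarrow u$ proves \eqref{iff}.

Each notion in the statement is determined by laws, pathwise operations and the martingale property:
\begin{itemize}
\item The bracket $\langle L,L'\rangle$ and the process $\mathbf 1_B*\nu$, for $B$ bounded away from $0$, are the predictable processes of finite variation, null at $0$, that make $LL'^\top-\langle L,L'\rangle$ and $\mathbf 1_B*\mu-\mathbf 1_B*\nu$ martingales. The relation $L\perp\mu$ is a martingale property by definition.
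\item A square-integrable martingale $L$ is purely discontinuous if and only if $\E|L_\infty|^2=\E\sum_{s>0}|\Delta L_s|^2$. The integral $U\star\tmu$ is the purely discontinuous martingale with jumps $\int U(t,x)\,\tmu(\{t\}\times\ud x)$.
\item The integral $Z\cdot X^\circ$ is the $L^2$ limit of elementary integrals, for an isometry determined by $\langle X^\circ,X^\circ\rangle$.
\end{itemize}
The bracket and compensator of $\X^1$ are deterministic. Hence \eqref{iff}, read from right to left with $i=1$ and $\mathbb G=\mathbb F^1$, shows that $\X^0$ is a driver. Read from left to right, it shows that $\X^i$ is a $\mathbb G$-driver, and that composition with $\X^i$ commutes with brackets, with the decomposition \eqref{dec} and with $\Gamma$. Since $f$ is deterministic and laws are preserved, \eqref{MV} is preserved too.
\end{proof}

\end{document}
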